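\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\unc}{\tfrac{1}{4}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ricci}{Ric}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Dg}{Dg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
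\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the cone of Ricci negative derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Der\'e and Lauret proved that a diagonal derivation of a nilpotent Lie algebra is Ricci negative if and only if it lies in an open and convex cone, built from the moment map and depending on the derivation. Their proof rests on the convexity theorem of Heinzner and Sch\"utzdeller. We give a proof which, beyond the formula for the Ricci curvature, uses only linear algebra and calculus. The key step is to look at the lowest eigenspace of a shifted Casimir operator. A separate short argument shows that the cone can be chosen independently of the derivation, as conjectured by Lauret and Will.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

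The Lie groups carrying a left-invariant metric of negative sectional curvature have been known since the work of Heintze \cite{Hnt} in 1974. For negative Ricci curvature the picture is much less complete (see the survey \cite{LW}, and \cite{Li} for recent progress). In the solvable case, Dotti \cite{Dtt} ruled out the unimodular groups. Nikolayevsky and Nikonorov \cite{NN,Nkl} found that, for Heisenberg and filiform nilradicals, the existence of such a metric is decided by linear inequalities on the eigenvalues of a derivation.

For an arbitrary nilpotent Lie algebra $\ngo$, Der\'e and Lauret \cite{DL} studied the extensions $\sg_D=\RR f\oplus\ngo$, where $\ad f|_\ngo=D\in\Der(\ngo)$. They call $D$ {\it Ricci negative} if $\tr D>0$ and $\sg_D$ has a metric with $\Ricci<0$ for which $D$ is symmetric and $f\perp\ngo$. Their main result (\cite[Theorem 3.2, Corollary 3.4 and Remark 3.5]{DL}, stated in full as Theorem \ref{main} below) can be summarized as follows:
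\begin{quote}
A diagonal derivation $D$ of positive trace is Ricci negative if and only if it belongs to a certain open and convex cone, defined by the image under the moment map of an orbit closure of the centralizer of $D$.
\end{quote}

The equivalence is a translation of the formula for the Ricci curvature, and the depth of the result lies in the convexity. In \cite{DL}, and later in \cite{LW,Gtr}, this is quoted from Heinzner and Sch\"utzdeller \cite{HS}. Their proof goes through a slice theorem, orbit-type stratifications, abelian convexity, and the stratification defined by the norm square of a shifted gradient map. Another route is the description of moment polytopes by highest weight vectors, due to Mumford \cite[Appendix]{Nss} and Brion \cite{Brn} over the complex numbers and to O'Shea and Sjamaar \cite{OS} in the real setting. It relies on the Borel--Weil theorem, the Kempf--Ness theorem, the existence of non-vanishing invariants at semistable points and the density of rational points in the image.

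The purpose of this paper is to prove the theorem with none of these tools. In Section \ref{conv-sec} we obtain the convexity in about a page. We keep from Mumford and Brion the idea of multiplying highest weight polynomials, and the classical device of maximizing one of them on the unit sphere (see also \cite{GS}). The hard step in their approach is to produce enough such polynomials, and here it is replaced by one observation. If $p$ is the value of the moment map at a unit vector $\nu$, then the Casimir operator shifted by $kp$ has mean value $O(k)$ at $\nu^{\otimes k}$. Its lowest eigenspace then contains a highest weight vector, of weight $kp+O(\sqrt{k})$. The argument takes place over $\RR$ and does not need $p$ to be rational.

That the highest weights seen by $\nu^{\otimes k}$ concentrate near $kp$ is a known phenomenon (see Keyl and Werner \cite{KW} and Franks and Walter \cite{FW}), and the link between the Casimir operator and variances is familiar from coherent states (see \cite{DF}). We have not found the lowest eigenspace argument in the literature.

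In Section \ref{main-sec} we complete the proof of the theorem. This part is a shortened version of the argument in \cite{DL}. Section \ref{cone-sec}, which is not needed for that proof, deals with a question left open in \cite[(Q1)]{DL}:
\begin{quote}
Do the Ricci negative diagonal derivations themselves form an open and convex cone?
\end{quote}
Lauret and Will \cite{LW} conjectured that they do, and proposed a formula for the cone (see \cite[Conjecture 1]{Gtr}). Guti\'errez \cite{Gtr} verified it in dimension $\leq 5$ and for Heisenberg and standard filiform Lie algebras. We prove it in general by minimizing one explicit function (see Theorem \ref{cone}).

\section{Preliminaries}\label{preli}

Throughout, $\ngo$ is a real nilpotent Lie algebra with bracket $\mu$, identified with $\RR^n$ by a basis $\{e_i\}$ which is declared orthonormal. We assume that $\mu\ne0$; see Remark \ref{abel} for the abelian case.

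\subsection{The moment map}
The group $\Gl_n(\RR)$ and its Lie algebra act on $V:=\Lambda^2(\RR^n)^*\otimes\RR^n$ by
$$
g\cdot\nu=g\nu(g^{-1}\cdot,g^{-1}\cdot),\qquad E\cdot\nu=E\nu(\cdot,\cdot)-\nu(E\cdot,\cdot)-\nu(\cdot,E\cdot).
$$
We use the inner products given by $|\nu|^2=\sum_{i,j}|\nu(e_i,e_j)|^2$ and $\la E,F\ra=\tr EF^t$, for which $\la E\cdot\nu,\nu'\ra=\la\nu,E^t\cdot\nu'\ra$. The {\it moment map} is defined by
\begin{equation}\label{defmm}
\la m(\nu),E\ra=\frac{\la E\cdot\nu,\nu\ra}{|\nu|^2},\qquad \nu\in V\smallsetminus\{0\},\quad E\in\glg_n(\RR).
\end{equation}
It is continuous, scale invariant and $\Or(n)$-equivariant, and takes values in the space $\sym(n)$ of symmetric matrices. For $Y\subset V$, $m(Y)$ stands for $m(Y\smallsetminus\{0\})$. We write $\tg^n$ for the diagonal matrices, $E_{ij}$ for the matrix units, and $\sym(n)_{>0}$, $\tg^n_{>0}$ for the cones of positive definite elements.

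\subsection{Centralizers}\label{cent}
Let $\dg\subset\Der(\ngo)\cap\tg^n$ be a subspace, and let $G=G_\dg$ be the identity component of its centralizer in $\Gl_n(\RR)$. If $\dg=\RR D$, we write $G_D$. Put $i\sim j$ when $D_{ii}=D_{jj}$ for all $D\in\dg$. Then $G$ is the group of block diagonal matrices, one block for each class, whose blocks have positive determinant. Its Lie algebra $\ggo$ has basis $\{E_{ij}:i\sim j\}$, and $G=K\exp(\ggo\cap\sym(n))$ for $K:=G\cap\Or(n)$. Since $G$ contains the positive scalars, its orbits in $V$ are invariant under positive scaling.

A (closed) {\it Weyl chamber} of $G$ is, up to reordering the basis, the set
$$
\ag_+=\{\Dg(a_1,\dots,a_n): a_i\geq a_j \mbox{ whenever } i<j,\ i\sim j\}.
$$
By the spectral theorem in each block, every symmetric element of $\ggo$ is $K$-conjugate to an element of $\ag_+$. Finally,
\begin{equation}\label{ming}
m\left(\overline{G\cdot\mu}\right)\subset\ggo.
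\end{equation}
Indeed, if $D\in\dg$ and $0\ne\nu\in\overline{G\cdot\mu}$, then $D\cdot\nu=0$, so for any $E$,
$$
|\nu|^2\la[D,m(\nu)],E\ra=\la[D,E]\cdot\nu,\nu\ra=\la E\cdot\nu,D\cdot\nu\ra=0.
$$

\subsection{Ricci curvature}
The Ricci curvature of a metric Lie algebra with orthonormal basis $\{x_i\}$ is given by (see \cite[7.38]{Bss})
$$
\la\Ricci x,x\ra=-\unm\sum_i|[x,x_i]|^2+\unc\sum_{i,j}\la[x_i,x_j],x\ra^2-\unm\tr(\ad x)^2-\la[Z,x],x\ra,
$$
where $\la Z,y\ra=\tr\ad y$. Let $\nu\ne0$ be a nilpotent Lie bracket on $\RR^n$ with a symmetric derivation $D$. For the extension $\RR f\oplus\RR^n$ with $\ad f|_{\RR^n}=D$, $|f|=1$ and $f\perp\RR^n$, we have $Z=(\tr D)f$ and
\begin{equation}\label{Ric}
\Ricci=\left[\begin{array}{c|c}-\tr D^2&0\\\hline 0&\unc|\nu|^2m(\nu)-(\tr D)D\end{array}\right].
\end{equation}
Indeed, for $x\in\RR^n$ the terms of the two sums which involve $f$ cancel, and the others add up to $\unc\la(xx^t)\cdot\nu,\nu\ra$. The mixed entry is $\la\Ricci f,x\ra=-\tr(D\ad_\nu x)$. It vanishes because $D\ad_\nu x$ maps each term of the descending central series into the next one.

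\section{Convexity of the image of the moment map}\label{conv-sec}

Let $G$ and $\ag_+$ be as in Section \ref{cent}, and set
$$
X:=\overline{G\cdot\mu}\smallsetminus\{0\},\qquad \Delta:=m(X)\cap\ag_+.
$$
The unit vectors of $X$ form a compact set which meets every ray in $X$, so $\Delta$ is compact.

\begin{theorem}\label{conv}
The set $\Delta$ is convex.
\end{theorem}

Let $\bg$ be the space of lower triangular matrices in $\ggo$. We denote by $\Lambda$ the set of those $q\in\ag_+$ for which there is a homogeneous polynomial $P$ on $V$, of some degree $k\geq1$ and not identically zero on $X$, such that
\begin{equation}\label{semi}
dP_\lambda(E\cdot\lambda)=k\la q,E\ra P(\lambda),\qquad\forall\lambda\in V,\quad E\in\bg.
\end{equation}

\begin{lemma}\label{easy}
$\Lambda$ is contained in $\Delta$ and is closed under taking midpoints.
\end{lemma}

\begin{proof}
Take $q\in\Lambda$, with $P$ and $k$ as above. The scale invariant function $P(\lambda)^2/|\lambda|^{2k}$ attains a positive maximum on $X$, say at $\nu$. Differentiating its logarithm along $e^{tE}\cdot\nu$ at $t=0$, we get
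$$
2k\la q,E\ra-2k\la m(\nu),E\ra=0,\qquad\forall E\in\bg.
$$
The matrix $q-m(\nu)$ is symmetric and lies in $\ggo$ by \eqref{ming}, so it is zero. Thus $q\in\Delta$.

If $q'\in\Lambda$ is given by $P'$, of degree $l$, then $P^l(P')^k$ has degree $2kl$ and satisfies \eqref{semi} for $\unm(q+q')$. It is not identically zero on $X$, because $P(g\cdot\mu)$ and $P'(g\cdot\mu)$ are nonzero real analytic functions on the connected group $G$.
\end{proof}

\begin{lemma}\label{dense}
Every point of $\Delta$ is a limit of points of $\Lambda$.
\end{lemma}

\begin{proof}
Let $p=\Dg(p_1,\dots,p_n)=m(\nu)\in\ag_+$, where $\nu\in X$ and $|\nu|=1$, and fix $k\geq1$. The subspace $W\subset V^{\otimes k}$ spanned by $\{\lambda^{\otimes k}:\lambda\in X\}$ is $G$-invariant. Let $\pi$ be the representation of $\ggo$ on $W$, so that $\pi(E)^t=\pi(E^t)$. Consider the operators on $W$ given by
$$
T_{ij}:=\pi(E_{ij})-k\la p,E_{ij}\ra I,\qquad Q:=\sum_{i\sim j}T_{ij}^tT_{ij}.
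$$
Let $\varepsilon$ be the least eigenvalue of the symmetric operator $Q$, and $W_0$ its eigenspace.

\smallskip
{\it The number $\varepsilon$ is $O(k)$.} By \eqref{defmm}, the vector $\nu_{ij}:=E_{ij}\cdot\nu-\la p,E_{ij}\ra\nu$ is orthogonal to $\nu$. Hence
$$
T_{ij}\,\nu^{\otimes k}=\nu_{ij}\otimes\nu\otimes\dots\otimes\nu+\dots+\nu\otimes\dots\otimes\nu\otimes\nu_{ij}
$$
is a sum of $k$ orthogonal vectors of length $|\nu_{ij}|$. It follows that
\begin{equation}\label{var}
\varepsilon\leq\la Q\nu^{\otimes k},\nu^{\otimes k}\ra=ck,\qquad c:=\sum_{i\sim j}|\nu_{ij}|^2,
\end{equation}
where $c$ does not depend on $k$.

\smallskip
{\it The space $W_0$ contains a highest weight vector.} We have $Q=\Omega-2k\pi(p)+k^2|p|^2I$, where $\Omega:=\sum_{i\sim j}\pi(E_{ji})\pi(E_{ij})$ is the Casimir operator. It commutes with $\pi(\ggo)$, as one checks from $[E_{ab},E_{ij}]=\delta_{bi}E_{aj}-\delta_{aj}E_{ib}$. Therefore
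$$
Q\,\pi(E_{ij})w=\big(\varepsilon-2k(p_i-p_j)\big)\,\pi(E_{ij})w,\qquad\forall w\in W_0,\quad i\sim j.
$$
If $i\leq j$, then $p_i\geq p_j$, and the minimality of $\varepsilon$ forces $\pi(E_{ij})W_0\subset W_0$. In particular, the commuting symmetric operators $\pi(E_{ii})$ have a common unit eigenvector $w\in W_0$, say $\pi(E_{ii})w=kq_iw$. Choose it with $\sum_i iq_i$ as small as possible. For $i<j$, $i\sim j$, we must have $\pi(E_{ij})w=0$, as otherwise it would be a common eigenvector in $W_0$ with a smaller sum. Setting $q:=\Dg(q_1,\dots,q_n)$, this says that
\begin{equation}\label{hw}
\pi(E^t)w=k\la q,E\ra w,\qquad\forall E\in\bg.
\end{equation}
Moreover, $q\in\ag_+$, since for $i<j$, $i\sim j$,
$$
0\leq|\pi(E_{ji})w|^2=\la\pi([E_{ij},E_{ji}])w,w\ra=k(q_i-q_j).
$$

\smallskip
{\it Conclusion.} The polynomial $P(\lambda):=\la\lambda^{\otimes k},w\ra$ satisfies \eqref{semi} by \eqref{hw}, and it is not identically zero on $X$ because $0\ne w\in W$. Thus $q\in\Lambda$, and by \eqref{var},
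$$
k^2|q-p|^2=\sum_i|T_{ii}w|^2\leq\la Qw,w\ra=\varepsilon\leq ck.
$$
So $|q-p|\leq\sqrt{c/k}$, and $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By the two lemmas, $\Delta=\overline{\Lambda}$ is a closed set which contains the midpoint of any two of its points. It is therefore convex.
\end{proof}

\begin{remark}
It is also shown in \cite{HS} that $\Delta$ is a polytope. That fact is not part of Theorem \ref{main}, and we neither use it nor reprove it.
\end{remark}

\section{Ricci negative derivations}\label{RNder}

\begin{definition}\cite{DL}
Let $D\in\Der(\ngo)$ and let $\sg_D=\RR f\oplus\ngo$ be the semi-direct sum with $\ad f|_\ngo=D$. We say that $D$ is {\it Ricci negative} if $\tr D>0$ and some inner product on $\sg_D$ has $\Ricci<0$, makes $D$ symmetric and satisfies $f\perp\ngo$.
\end{definition}

These derivations are called {\it strongly} Ricci negative in \cite{LW,Gtr}.

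\subsection{The characterization in terms of the moment map}\label{main-sec}

\begin{theorem}[Der\'e--Lauret]\label{main}
Let $D\in\Der(\ngo)\cap\tg^n$ with $\tr D>0$, let $\ag_+$ be any Weyl chamber of $G_D$, and let $Y$ be either the orbit $G_D\cdot\mu$ or its closure. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is Ricci negative.
\item[(ii)] $D\in\RR_{>0}\,m(Y)+\sym(n)_{>0}$.
\item[(iii)] $D\in\RR_{>0}\left(m(Y)\cap\tg^n\right)+\tg^n_{>0}$.
\item[(iv)] $D\in\RR_{>0}\left(m(Y)\cap\ag_+\right)+\tg^n_{>0}$.
\end{itemize}
The cones in {\rm (iii)} and {\rm (iv)} are open in $\tg^n$, and for $Y=\overline{G_D\cdot\mu}$ the cone in {\rm (iv)} is convex.
\end{theorem}

A derivation which is symmetric for a given inner product is diagonal in some orthonormal basis, so the equivalence of (i) and (ii) covers \cite[Theorem 3.2]{DL}.

\begin{proof}
We show that each condition is equivalent to
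\begin{equation}\label{star}
D-r\,m(g\cdot\mu)>0\qquad\mbox{for some } r>0,\ g\in G_D.
\end{equation}

The inner products on $\sg_D$ making $D$ symmetric and $f\perp\ngo$ are those given by $\la g\cdot,g\cdot\ra$ on $\ngo$ and $|f|=t$, with $g\in G_D$ and $t>0$. Indeed, $D$ is symmetric for $\la S\cdot,\cdot\ra$, $S>0$, exactly when $S$ commutes with $D$, and then $g=S^{1/2}\in G_D$. The map $g$ identifies this metric Lie algebra with the one in \eqref{Ric} for the bracket $g\cdot\mu$ and the derivation $D/t$. Hence $\Ricci<0$ if and only if $D-r\,m(g\cdot\mu)>0$ for $r=t^2|g\cdot\mu|^2/(4\tr D)$. Since $t$ is arbitrary, (i) is equivalent to \eqref{star}.

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are trivial, and (ii) implies \eqref{star} because $m$ is continuous and positive definiteness is an open condition. Now assume \eqref{star}. By \eqref{ming}, there is $u\in G_D\cap\Or(n)$ such that $m(ug\cdot\mu)=u\,m(g\cdot\mu)u^{-1}\in\ag_+$. Conjugation by $u$ fixes $D$, so $D-r\,m(ug\cdot\mu)\in\tg^n_{>0}$, which gives (iv).

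The cones in (iii) and (iv) are unions of translates of $\tg^n_{>0}$, hence open. For $Y=\overline{G_D\cdot\mu}$, the one in (iv) is $\RR_{>0}\Delta+\tg^n_{>0}$, which is convex by Theorem \ref{conv}.
\end{proof}

\begin{remark}\label{abel}
If $\ngo$ is abelian, then \eqref{Ric} holds without the term in $m$, so $D$ is Ricci negative if and only if $D>0$. This is what Theorems \ref{main} and \ref{cone} assert under the convention $m(\{0\})=\{0\}$.
\end{remark}

\subsection{A cone which does not depend on the derivation}\label{cone-sec}

Let $\dg\subset\Der(\ngo)\cap\tg^n$ be any subspace, for instance the space of all diagonal derivations or a maximal torus of derivations written in an eigenbasis. Let $\dg_{RN}$ be the set of its Ricci negative elements. We put $H:=G_\dg$, with Lie algebra $\hg$. Note that $H$ is a closed subgroup of $G_D$ for each $D\in\dg$.

\begin{theorem}\label{cone}
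The cone $\dg_{RN}$ is open in $\dg$ and convex, and
\begin{equation}\label{LWcone}
\dg_{RN}=\left(\RR_{>0}\left(m\left(\overline{H\cdot\mu}\right)\cap\tg^n\right)+\tg^n_{>0}\right)\cap\{D\in\dg:\tr D>0\}.
\end{equation}
\end{theorem}

The proof does not use Section \ref{conv-sec}. For $D\in\dg$, we define functions on $G_D$ by
$$
\ell_D(g):=\sum_{d}d\,\log\det\left(g|_{\Ker(D-dI)}\right),\qquad
F_D(g):=\unm|g\cdot\mu|^2+\unm|g|^2-\ell_D(g),
$$
where $d$ runs over the distinct eigenvalues of $D$. Thus $F_D$ is a Kempf--Ness function \cite{KN} for $V\oplus\glg_n(\RR)$, twisted by a character as in \cite{Kng}. The map $\ell_D$ is a homomorphism which vanishes on $G_D\cap\Or(n)$ and satisfies $\ell_D(e^A)=\la D,A\ra$. In particular, for fixed $h\in H$, the number $F_D(h)$ is an affine function of $D\in\dg$.

\begin{lemma}\label{coer}
For $D\in\dg$ with $\tr D>0$, the following conditions are equivalent:
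\begin{itemize}
\item[(i)] $D$ is Ricci negative.
\item[(ii)] The sets $\{h\in H:F_D(h)\leq C\}$, $C\in\RR$, are compact.
\item[(iii)] $D-r\,m(h\cdot\mu)>0$ for some $r>0$ and $h\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i). By \eqref{star}, $B:=D-r\,m(\nu)>0$ for some $r>0$ and $\nu=g_0\cdot\mu$, $g_0\in G_D$. After scaling $g_0$, we may suppose that $|\nu|^2=r$. Write any $g\in G_D$ as $ue^Ag_0$, with $u\in G_D\cap\Or(n)$ and $A$ symmetric and commuting with $D$. Since $A$ acts symmetrically on $V$ and $\unm e^{2x}\geq x$ for all real $x$,
$$
\unm|g\cdot\mu|^2=\unm|e^A\cdot\nu|^2\geq\la A\cdot\nu,\nu\ra=\la D-B,A\ra.
$$
Also $\unm|g|^2\geq\delta\tr e^{2A}$ for some $\delta>0$ depending only on $g_0$. If $\{x_i\}$ is an orthonormal basis with $Ax_i=a_ix_i$, it follows that
$$
F_D(g)+\ell_D(g_0)\geq\delta\tr e^{2A}-\la B,A\ra=\sum_i\left(\delta e^{2a_i}-\la Bx_i,x_i\ra a_i\right).
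$$
The numbers $\la Bx_i,x_i\ra$ lie between the least and the greatest eigenvalue of $B>0$, so the right-hand side tends to $+\infty$ as $|A|\to\infty$. Thus $F_D$ has compact sublevel sets on $G_D$, and hence on $H$.

If (ii) holds, then $F_D|_H$ attains a minimum at some $h$. Differentiating along $e^{tA}h$, $A\in\hg$, we find that
$$
|h\cdot\mu|^2m(h\cdot\mu)+hh^t-D
$$
is orthogonal to $\hg$. It also belongs to $\hg$ by \eqref{ming}, so it vanishes, and (iii) follows from $hh^t>0$. Finally, (iii) is a special case of \eqref{star}, so it implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Condition (iii) of Lemma \ref{coer} is open in $D$. Condition (ii) is convex in $D$, because on $H$ we have
$$
F_{(1-s)D+sD'}=(1-s)F_D+sF_{D'}\geq\min\{F_D,F_{D'}\},\qquad 0\leq s\leq1.
$$
The condition $\tr D>0$ is both open and convex, so the first assertion follows.

The right-hand side of \eqref{LWcone} is contained in $\dg_{RN}$ by Theorem \ref{main}, since $H\subset G_D$. Conversely, given $D\in\dg_{RN}$, take $r$ and $h$ as in Lemma \ref{coer}, (iii), and $u\in H\cap\Or(n)$ such that $m(uh\cdot\mu)$ is diagonal. Then $D-r\,m(uh\cdot\mu)\in\tg^n_{>0}$.
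\end{proof}

\end{document}
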